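# Statistics of S-matrix poles for chaotic systems with broken time reversal invariance: one kernel for any number of open channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The poles of a chaotic scattering matrix are modelled by the eigenvalues of $H-i\Gamma$, with $H$ from the Gaussian Unitary Ensemble and $\Gamma$ a fixed Hermitian matrix. We prove that at regular points their local correlation functions are asymptotically the determinants of one explicit kernel, uniformly in $\Gamma$. The rank, signature and norm of $\Gamma$ are unrestricted. For few channels the kernel reduces to the one conjectured by Fyodorov, Titov and Sommers. When the effective number of channels diverges, at any rate, it gives the Ginibre kernel inside the cloud of poles and the error-function kernel on its boundary. We also show that the conjectured formula fails when a finite fraction of the couplings is very large, and that it misplaces the edge of the resonance gap from $M\sim N^{2/3}$ channels on.

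---

Opening a chaotic system turns its levels into resonances, seen as poles $x-iy$ of the scattering matrix. In the Heidelberg approach [1] these are the eigenvalues of an $N\times N$ matrix $H-i\Gamma$, and the rank $M$ of $\Gamma$ is the number of open channels. For broken time reversal invariance $H$ is taken from the GUE, with density proportional to $e^{-N\,\mathrm{Tr}H^2/2}$. We work with $X=\Gamma+iH$, whose eigenvalues are $y+ix$, and write $R_n$ for their $n$-point correlation function.

Let $\gamma_l$ be the eigenvalues of $\Gamma$ and $g_l=(\gamma_l+\gamma_l^{-1})/2$. Fyodorov, Titov and Sommers [2] conjectured that whenever $\prod_l(1+u/g_l)$ tends to a limit $F(u)$, the eigenvalues $ix_0+w/N$ are governed by the kernel

$$
\frac{\sqrt{W_F(\mathrm{Re}\,w)W_F(\mathrm{Re}\,w')}}{2\pi}\int_{-k}^{k}du\,F(u)\,e^{-u(w+\bar w')},\qquad \int dy\,W_F(y)e^{-2uy}=\frac1{F(u)},\tag{1}
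$$

with $k=\sqrt{1-x_0^2/4}$.

The closest results since then are the following. (i) Fyodorov and Khoruzhenko [3] derived (1) for $\Gamma\ge0$ of fixed rank. They found Ginibre-like correlations by letting $M\to\infty$ *after* $N\to\infty$; see also [4]. (ii) The case of a weak Gaussian $\Gamma$ [5] was extended by Osman [6] to smooth Wigner matrices and to matrices with a small Gaussian component in both parts. (iii) For $M\sim N$ the global density is known [7,8]. (iv) Local bulk and edge limits are known for deformed Ginibre matrices [9], where both the Hermitian and the anti-Hermitian part carry noise. None of these works gives the local statistics for a fixed $\Gamma$ with a growing number of order-one couplings, either inside the cloud of poles or on its boundary.

Here we treat all these ranges of $\Gamma$ with one formula. Assume that $\Gamma$ is not a multiple of the identity, and let $I$ be the smallest interval containing its spectrum. Choose $\omega_0=\eta+i\rho$, $\rho\ge0$, such that

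$$
\frac1N\sum_l a_l=1,\qquad a_l=|\omega_0-\gamma_l|^{-2},\qquad\text{and put}\quad y_0=\frac1N\sum_l a_l\gamma_l .\tag{2}
$$

These are the equations of Hall and Ho [8]: at height $y_0$ the cloud occupies $|x|\le2\rho$. Define

$$
A=\frac1N\sum_l a_l^2,\quad \gamma_*=\frac{\sum_l a_l^2\gamma_l}{\sum_l a_l^2},\quad b_l=a_l(\gamma_l-\gamma_*),\quad \mathcal M=\sum_l b_l^2,\quad R=|\omega_0-\gamma_*| .
$$

We call $\mathcal M$ the effective number of channels. Expanding $\sum_l a_l^2|\omega_0-\gamma_l|^2=N$ about $\gamma_*$ gives

$$
AR^2+\mathcal M/N=1.\tag{3}
$$

Let $W$ be the density of $N^{-1}\sum_l b_l(T_l-1)$, with independent standard exponential variables $T_l$. Then

$$
E(h):=\prod_l(1-2b_lh)e^{2b_lh}=\Big(\int dy\,W(y)e^{2Nhy}\Big)^{-1}
$$

on the interval $J\ni0$ where all factors are positive.

Fix an energy $x_0=2\xi$ and put

$$
\zeta_0=y_0+ix_0,\qquad \kappa=1-A\xi^2,\qquad s=\sqrt{1+\mathcal M}/N .
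$$

From now on $\zeta=y+ix$ is measured from $\zeta_0$. With $\Phi$ the standard normal distribution function, continued analytically, the kernel is

$$
K(\zeta,\zeta')=\frac{N-\mathcal M}{2\pi}\sqrt{W(y)W(y')}\;L(\zeta,\zeta'),\tag{4}
$$

$$
\begin{aligned}
L(\zeta,\zeta')={}&e^{\frac N8(|\zeta|^2+|\zeta'|^2-2\zeta\bar\zeta')}\int_J dh\,E(h)\,e^{Nh(\zeta+\bar\zeta')}\\
&\times\Phi\Big(\sqrt{\tfrac{NA}{\kappa}}\Big[\rho^2-\xi^2-2(\eta-\gamma_*)h-h^2+\tfrac{i\xi}2(\zeta-\bar\zeta')\Big]\Big).
\end{aligned}\tag{5}
$$

Call $(\Gamma,\omega_0,x_0)$ *$\delta$-regular* if $\mathrm{dist}(\omega_0,I)\ge\delta$ and $\kappa\ge\delta$.

**Theorem.** *Fix $n\ge1$, $\delta>0$ and a continuous compactly supported function $\varphi$ on $\mathbb C^n$. As $N\to\infty$,*

$$
\int\varphi\Big(\frac{\zeta_1}s,\dots,\frac{\zeta_n}s\Big)\Big\{R_n(\zeta_0+\zeta_1,\dots,\zeta_0+\zeta_n)-\det\big[K(\zeta_j,\zeta_k)\big]_{j,k=1}^n\Big\}\prod_j d^2\zeta_j\longrightarrow0,
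$$

*uniformly over all $\delta$-regular triples.*

The first regularity condition holds whenever $\rho\ge\delta$. It also holds at the outermost tips of the cloud, where $\rho=0$, if $\omega_0$ stays away from $I$. The second condition only removes the two ends of a thin cloud, since (3) gives $\kappa\ge\mathcal M/N$ for $|x_0|\le2\rho$.

The proof uses the Grassmann representation of [3], and the partial Schur decomposition with tilted measures on spheres as in [6,10]. The new step is to compare the resulting matrix integral with one that is *exactly* a determinant. This replaces its saddle-point evaluation by an upper bound valid for all $\Gamma$.

It suffices to consider sequences along which $\mathcal M$ either stays bounded or tends to infinity. Constants $c,C$ depend only on $n,\delta,\varphi$. We shift $\Gamma$ so that $\gamma_*=0$, and write $a(\gamma)=|\omega_0-\gamma|^{-2}$, $b(\gamma)=\gamma a(\gamma)$. Then

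$$
\sum a_l=N,\quad\sum b_l=Ny_0,\quad\sum a_l^2=NA,\quad\sum a_lb_l=0,\quad\sum b_l^2=\mathcal M .\tag{6}
$$

Since $0\in I$, we have $\delta\le R=|\omega_0|\le1$, $1\le A\le\delta^{-2}$ and $|y_0|\le1$. The functions $a,b$ are bounded on $I$.

Let $\tilde\Gamma$ be a compression of $\Gamma$ to a subspace of bounded codimension, with characteristic polynomial $\tilde\chi$. Write $\tilde a_l,\tilde b_l$ for the values of $a,b$ at its eigenvalues. By interlacing, $\mathrm{Tr}f(\tilde\Gamma)=\mathrm{Tr}f(\Gamma)+O(1)$ whenever $f$ and its total variation on $I$ are bounded. In particular (6) holds for $\tilde\Gamma$ up to $O(1)$.

Call a sequence of compressions *faithful* if

$$
(1+\mathcal M)^{-j/2}\Big(\sum\tilde b_l^{\,j}-\sum b_l^{\,j}\Big)\to0\qquad\text{for every }j\ge1 .
$$

This is automatic when $\mathcal M\to\infty$. All the estimates below rest on the function

$$
\Xi(\sigma,h)=e^{-N\sigma+2Ny_0h}\prod_l(1+\tilde a_l\sigma-2\tilde b_lh).
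$$

**Lemma 1.** *(a) For $\omega\in\mathbb C$ put $\sigma=|\omega|^2-R^2$ and $h=\mathrm{Re}\,\omega-\eta$. Then*

$$
\Big|\frac{\tilde\chi(\omega)}{\tilde\chi(\omega_0)}\Big|^2e^{-N(|\omega-y_0|^2-|\omega_0-y_0|^2)}=\Xi(\sigma,h)\le Ce^{-c\,\mathcal E(\omega)},
$$

*where $\mathcal E(\omega)=N\min(\sigma^2,|\sigma|)+(1+\mathcal M)h^2$.*

*(b) For faithful compressions, $\Xi(\sigma,h)=e^{-NA\sigma^2/2}E(h)+o(1)$, uniformly for complex $\sigma=O(N^{-1/2})$ and $h=O((1+\mathcal M)^{-1/2})$. At $h=0$ this holds for all compressions.*

*Proof.* (a) The identity follows from $|\omega-\gamma|^2=|\omega_0-\gamma|^2+\sigma-2\gamma h$. Put $t_l=1+\tilde a_l\sigma-2\tilde b_lh\ge0$. For bounded $\omega$, (6) gives

$$
\Xi\le C\prod t_le^{1-t_l}\le Ce^{-c\sum(t_l-1)^2},\qquad \sum(t_l-1)^2=NA\sigma^2+4\mathcal Mh^2+O(1).
$$

For large $|\omega|$ we have $\Xi\le(C|\omega|^2)^Ne^{-N|\omega|^2/2}$, while $\mathcal E\le CN|\omega|^2$.

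(b) Both sides are entire in $\sqrt N\sigma$ and $\sqrt{1+\mathcal M}\,h$. They are locally bounded, because $|(1+z)e^{-z}|\le e^{|z|^2/2}$. It is therefore enough to compare the Taylor coefficients of their logarithms. For $\Xi$ these are multiples of $N^{-i/2}(1+\mathcal M)^{-j/2}\sum\tilde a_l^i\tilde b_l^j$, with the first-order sums centred by the prefactor.

Those with $i=0$ match $E$ by faithfulness. The one with $(i,j)=(2,0)$ equals $A+o(1)$. All others are $O(N^{-1/2})$, by (6) and $\sum|\tilde b_l|\le\sqrt{N(\mathcal M+C)}$. ∎

The next lemma describes an eigenvector. Let $\tilde\Gamma$ have size $\tilde N$ and let $dv$ be the uniform probability measure on the unit sphere. Let $v$ be a random unit vector with density proportional to $\exp(-Nv^\dagger|\omega_0-\tilde\Gamma|^2v)$. We call this the tilted law.

**Lemma 2.** *(a) Uniformly over compressions,*

$$
\frac{N^{\tilde N-1}}{(\tilde N-1)!}\int dv\,e^{-Nv^\dagger|\omega_0-\tilde\Gamma|^2v}=\frac{1+o(1)}{\sqrt{2\pi NA}\;|\tilde\chi(\omega_0)|^2}.
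$$

*(b) If $f$ and its total variation on $I$ are bounded, then $v^\dagger f(\tilde\Gamma)v-N^{-1}\sum a_lf(\gamma_l)\to0$ in probability.*

*(c) If $\tilde\Gamma$ is faithful, then $(v^\dagger\tilde\Gamma v-y_0)/s$ is asymptotically distributed with density $sW(s\,\cdot)$. The compression of $\tilde\Gamma$ to $v^\perp$ is again faithful, in probability.*

*Proof.* The tilted law is that of a complex Gaussian vector $v$ with covariance $a(\tilde\Gamma)/N$, conditioned on $\|v\|^2=1$. If $p_0$ is the density of $\|v\|^2$ at $1$, the left side of (a) equals $p_0/(N|\tilde\chi(\omega_0)|^2)$. For imaginary $h$, Fourier inversion gives

$$
p_0\,\big\langle e^{2Nh(v^\dagger\tilde\Gamma v-y_0)}\big\rangle=\frac{\sqrt N}{2\pi}\int\frac{dp}{\Xi(ip/\sqrt N,h)} .
$$

At least $cN$ of the $\tilde a_l$ exceed $1/2$, and $(1+(p+q)^2)(1+q^2)\ge1+p^2/2$ for real $p,q$. So for $h=O((1+\mathcal M)^{-1/2})$ the integrand is bounded by $C(1+p^2/8N)^{-cN}$. By Lemma 1(b) and dominated convergence, the right side is $\sqrt{N/2\pi A}\,(1/E(h)+o(1))$. This proves (a) and the first part of (c). The laws in (c) are tight, since $W$ has variance at most $s^2$.

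For (b), take $f$ real and repeat the calculation with $2\tilde b_lh$ replaced by $ik\tilde a_lf(\tilde\gamma_l)/N$. Only the first-order term in $k$ survives in the logarithm.

Faithfulness needs proof only for bounded $\mathcal M$. Since $\min(\gamma^2,1)\le4\gamma^2a(\gamma)$,

$$
\frac1N\sum a_l\min(\gamma_l^2,1)\le\frac{4\mathcal M}N\to0 .\tag{7}
$$

By (b), the spectral measure of $v$ concentrates at $0$. Hence $r(z)=v^\dagger(z-\tilde\Gamma)^{-1}v\to1/z$ on bounded sets away from $I$.

By Cramer's rule, $r$ is the ratio of the characteristic polynomials after and before compression. The trace of the resolvent therefore changes by $r'/r\to-1/z$. The function $b^j$ is rational, vanishes at infinity, and has poles only at $\omega_0,\bar\omega_0$. Apply Cauchy's formula on the boundary of the $\delta/2$-neighbourhood of these two points. It shows that $\mathrm{Tr}\,b^j$ changes by $-b(0)^j+o(1)=o(1)$. ∎

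Now we express $R_n$ through characteristic polynomials. Let $X=\tilde\Gamma+iH$ have size $\tilde N$; all GUE matrices below have variance $1/N$. Take a basis starting with an eigenvector $v$ of $X$, with eigenvalue $z$. In this basis $\mathrm{Re}\,z=v^\dagger\tilde\Gamma v$, and $H_{k1}=i\tilde\Gamma_{k1}$, $X_{1k}=2\tilde\Gamma_{1k}$ for $k>1$.

Let $X'$ be the block of $X$ on $v^\perp$. The Jacobian of this decomposition is $|\det(z-X')|^2$ times the volume element of projective space, whose total mass is $\pi^{\tilde N-1}/(\tilde N-1)!$ [10]. Hence

$$
\begin{aligned}
\Big\langle\sum_if(z_i;\text{other eigenvalues})\Big\rangle={}&\sqrt{\frac N{2\pi}}\frac{N^{\tilde N-1}}{(\tilde N-1)!}\int d(\mathrm{Im}\,z)\,dv\;e^{-\frac N2(\mathrm{Im}\,z)^2-N\|(\tilde\Gamma-\mathrm{Re}\,z)v\|^2}\\
&\times\big\langle|\det(z-X')|^2f(z;\mathrm{spec}\,X')\big\rangle ,
\end{aligned}
$$

where $X'$ is the compression of $\tilde\Gamma$ plus $i$ times a GUE matrix. For $\tilde\Gamma$ with a smooth density this is a change of variables. Both sides are continuous in $\tilde\Gamma$, so it also holds for fixed $\tilde\Gamma$. Note that

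$$
\|(\tilde\Gamma-\mathrm{Re}\,z)v\|^2=v^\dagger|\omega_0-\tilde\Gamma|^2v-|\omega_0-\mathrm{Re}\,z|^2 .
$$

Put $\Theta(\zeta)=\exp(-\frac N2(x_0+x)^2+N|\omega_0-y_0-y|^2)$ and define

$$
\Psi_n(\zeta;\zeta')=\Big\langle\prod_{j=1}^n\det(\zeta_0+\zeta_j-X)\,\overline{\det(\zeta_0+\zeta_j'-X)}\Big\rangle\prod_{j=1}^n\frac{\sqrt{\Theta(\zeta_j)\Theta(\zeta_j')}}{|\tilde\chi(\omega_0)|^2}.\tag{8}
$$

Starting from $\Gamma_1=\Gamma$, draw $v_j$ from the tilted law of $\Gamma_j$, and let $\Gamma_{j+1}$ be the compression to $v_j^\perp$. Put $y_j=v_j^\dagger\Gamma_jv_j-y_0$ and $r_j=v_j^\dagger(\omega_0-\Gamma_j)^{-1}v_j$. Iterating the decomposition $n$ times and using Lemma 2(a), we obtain for $\varphi\ge0$

$$
\int\varphi R_n=\frac{1+o(1)}{(2\pi\sqrt A)^n}\int d^nx\,\Big\langle\varphi(\zeta/s)\prod_j|r_j|^{2j}\;|\Delta(\zeta)|^2\,\Psi_n(\zeta;\zeta)\Big\rangle_v .\tag{9}
$$

Here $\Delta$ is the Vandermonde determinant, and $\Psi_n$ is taken for $\tilde\Gamma=\Gamma_{n+1}$. We always have $|r_j|\le1/\delta$, and Lemma 2(b) gives $r_j-A\bar\omega_0\to0$ in probability.

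The main step is the following factorization.

**Lemma 3.** *Uniformly over compressions and over $\zeta_j=O(s)$, we have $\Psi_1=O(s^{-1})$ and*

$$
|\Delta(\zeta)|^2\Psi_n(\zeta;\zeta)=(AR)^{-n(n-1)}\det\big[\Psi_1(\zeta_j;\zeta_k)\big]+o(s^{-n}).
$$

*Proof.* Regard $\zeta,\zeta'$ as diagonal $n\times n$ matrices and let

$$
Q=\begin{pmatrix}\zeta_0+\zeta+H_1&q\\-q^\dagger&\bar\zeta_0+\bar\zeta'+H_2\end{pmatrix},\qquad \Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

Here $H_1,H_2$ are GUE matrices, and $q$ has independent complex Gaussian entries of variance $1/N$. For a symmetric polynomial $G$, let $\mathcal T[G]$ be the average of $G$ at the eigenvalues $\omega_1,\dots,\omega_{2n}$ of $Q$, multiplied by the last product in (8).

Write the determinants in (8) as Grassmann integrals. The average over $H$ produces the quartic term $\frac1{2N}\sum_{j,k}\Lambda_{jj}\Lambda_{kk}(\bar\psi_j\psi_k)(\bar\psi_k\psi_j)$. The random part of $Q$ produces the same term. Therefore

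$$
\Psi_n=\mathcal T\Big[\prod_j\tilde\chi(\omega_j)\Big].
$$

*An exact determinant.* The random part of $Q$ has the same polynomial moments as $\sqrt2\,\mathrm{diag}(H_1,H_2)$ plus $i$ times an independent GUE matrix of size $2n$. On invariant polynomials the matrix Laplacian acts as $\Delta^{-1}\partial^2\Delta$, where $\partial^2$ is the Laplacian in the eigenvalues [11]. Applying this first to the whole matrix and then to the two blocks gives

$$
\Delta(\zeta)\Delta(\bar\zeta')\,\langle G\rangle=e^{\partial^2/N}\,\frac{\big(e^{-\partial^2/2N}\Delta G\big)(p,p')}{\prod_{j,k}(p_k'-p_j)},\tag{10}
$$

evaluated at $p=\zeta_0+\zeta$ and $p'=\bar\zeta_0+\bar\zeta'$.

Let $D=\omega+N^{-1}\partial_\omega$, so that $e^{-\partial^2/2N}D=\omega\,e^{-\partial^2/2N}$. We choose

$$
G=\frac{\det\big[\,D^i\tilde\chi(\omega_j),\ D^i(\omega\tilde\chi)(\omega_j)\,\big]_{1\le j\le2n,\ 0\le i<n}}{\Delta(\omega)} .
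$$

The numerator in (10) is then $\det[p^iP_0(p),\,p^iP_1(p)]$, with rows indexed by all the $p_j$ and $p_k'$. Here $P_0=e^{-\partial^2/2N}\tilde\chi$ and $P_1=e^{-\partial^2/2N}(\omega\tilde\chi)$. Okada's identity [12] states that, for arbitrary functions $P_0,P_1$,

$$
\frac{\det[p^iP_0,\,p^iP_1]}{\prod_{j,k}(p_k'-p_j)}=\pm\det\Big[\frac{P_0(p_j)P_1(p_k')-P_1(p_j)P_0(p_k')}{p_k'-p_j}\Big].
$$

The operator $e^{\partial^2/N}$ acts on the last determinant entry by entry. For $n=1$ we have $G=\tilde\chi(\omega_1)\tilde\chi(\omega_2)$. Hence, exactly,

$$
|\Delta(\zeta)|^2\,\mathcal T[G]=\pm\det\big[\Psi_1(\zeta_j;\zeta_k)\big].\tag{11}
$$

It remains to compare $G$ with $\prod\tilde\chi(\omega_j)$ inside the integral.

*A bound on both integrands.* The integrands are polynomials times a Gaussian. We may therefore shift the contours to

$$
Q=\begin{pmatrix}\alpha+i\xi&q\\-q^\dagger&\alpha'-i\xi\end{pmatrix}=\Lambda(B+i\xi),\qquad B=\begin{pmatrix}\alpha&q\\q^\dagger&-\alpha'\end{pmatrix},
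$$

with $\alpha,\alpha'$ Hermitian. The modulus of the Gaussian density, multiplied by $\prod\sqrt{\Theta(\zeta_j)\Theta(\zeta_j')}$, equals

$$
CN^{2n^2}\exp\Big\{-\tfrac N2\|Q-y_0\|^2+Nn|\omega_0-y_0|^2+N\,\mathrm{Tr}\big[y(\alpha-\eta)+y'(\alpha'-\eta)\big]+\tfrac N4\mathrm{Tr}(x^2+x'^2)\Big\},
$$

where $\|\cdot\|$ is the Frobenius norm.

Let $d$ be the norm of the strictly triangular part of a Schur form of $Q$. Then $\|Q-y_0\|^2=\sum|\omega_j-y_0|^2+d^2$. Put

$$
\mathcal E(Q)=Nd^2+\sum_j\mathcal E(\omega_j).
$$

The Hermitian part of $Q$ is $\mathrm{diag}(\alpha,\alpha')$, and $Ns^2\le2$. So the last two terms in the exponent are $O(1+\sqrt{\mathcal E(Q)})$. By Lemma 1(a), the integrand of $\Psi_n$ is bounded in modulus by

$$
CN^{2n^2}e^{-c\,\mathcal E(Q)}.\tag{12}
$$

The same bound holds for $\mathcal T[G]$. To see this, write $\tilde\chi_S$ for $\tilde\chi$ with the zeros in a set $S$ removed. Each column of the determinant defining $G$ is a combination, of bounded total weight, of fixed monomials times functions $\tilde\chi_{S'}$ with $|S'|<n$.

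Expand by multilinearity, and in each term let $S$ be the union of the sets $S'$. Extract $\tilde\chi_S(\omega_j)$ from row $j$. The remaining determinant has polynomial entries of bounded degree and is divisible by $\Delta(\omega)$. The quotient is at most

$$
C(1+\max_j|\omega_j|)^C\prod_{l\in S}|\omega_0-\tilde\gamma_l|^{2n}.
$$

Since $\tilde\chi_S$ is itself the characteristic polynomial of a compression, Lemma 1(a) gives (12).

*The volume.* We claim that for $t\ge1$

$$
\mathrm{Vol}\{\mathcal E(Q)\le t\}\le Ct^C\,N^{-n^2}(1+\mathcal M)^{-n^2/2}.\tag{13}
$$

For $t>\sqrt N$ this is immediate, since the set lies in a ball of radius $C\sqrt t$. Otherwise put $\varepsilon=\sqrt{t/N}$ and $\ell=\sqrt{t/(1+\mathcal M)}$. The Schur form and the identity $Q^\dagger Q=B^2+\xi^2$ give

$$
B^2=R^2-\xi^2+O(\varepsilon),\qquad \alpha,\alpha'=\eta+O(\ell).
$$

By (3), $\kappa=A(R^2-\xi^2)+\mathcal M/N\ge\delta$. This leaves two cases.

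If $\mathcal M\ge\delta N/2$, then each of $\alpha$, $\alpha'$ and $qq^\dagger$ is confined to a ball of radius $C\varepsilon$. The map $q\mapsto qq^\dagger$ sends Lebesgue measure to a multiple of Lebesgue measure on positive matrices. The volume is thus $O(\varepsilon^{3n^2})$, as required.

Otherwise $\beta^2:=R^2-\xi^2\ge\delta^3/2$. Then $B=\beta(2P-1)+O(\varepsilon)$, with $P$ a projection of some rank $k$. By Weyl's integration formula, the eigenvalues of $B$ contribute a factor $O(\varepsilon^{2n^2+2(k-n)^2})$, and $P$ is Haar distributed.

- If $k=n$, each diagonal $n\times n$ block of $P$ is uniformly distributed on the Hermitian matrices between $0$ and $1$. (This is the Jacobi ensemble with zero exponents.) The condition on $\alpha$ has probability $O(\ell^{n^2})$.
- If $k\ne n$, the relation $\mathrm{Tr}B=\mathrm{Tr}(\alpha-\alpha')=O(\ell)$ forces $\ell\ge c$. These components are smaller than $\varepsilon^{2n^2}\ell^{n^2}$ by a factor $O(\varepsilon^2)$.

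This proves (13). By (12) and (13), both integrals are $O(s^{-n^2})$, and the region $\mathcal E(Q)>t$ contributes $O(e^{-ct}s^{-n^2})$. We may therefore fix $t$, and let it grow after $N\to\infty$.

*The ratio $\hat G=G/\prod\tilde\chi(\omega_j)$.* Put

$$
\lambda(\omega)=\omega+\frac1N\sum_l\frac1{\omega-\gamma_l},\qquad \mu(\omega)=\frac1N\sum_l\frac{a_l}{\omega-\gamma_l},\qquad \Pi(\omega)=(\omega-\omega_0)(\omega-\bar\omega_0).
$$

Dividing $\Pi$ by $\omega-\gamma_l$ and using (2) gives $\lambda=\Pi\mu+2\eta-y_0$. On bounded sets away from $I$, we have $D^i(f\tilde\chi)/\tilde\chi=f\lambda^i+O(1/N)$ for $f=1,\omega$. Column operations, and Cauchy's formula for divided differences, then give

$$
\hat G=\frac{\det[(\Pi\mu)^i(\omega_j),\ \omega_j(\Pi\mu)^i(\omega_j)]}{\Delta(\omega)}+O(1/N)
$$

on such sets.

Suppose first that $\mathcal M\to\infty$. On $\{\mathcal E(Q)\le t\}$ the Hermitian part of $Q$ is $\eta+o(1)$. Its anti-Hermitian part has a spectrum symmetric about zero. Also $|\omega_j|=R+o(1)$. Hence $n$ eigenvalues approach $\omega_0$, and the other $n$ approach $\bar\omega_0$.

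At this confluent point the quotient above is, up to sign, the determinant of the functions $(\Pi\mu)^i,\ \omega(\Pi\mu)^i$ in the basis $\Pi^i,\ \omega\Pi^i$ modulo $\Pi^n$. That matrix is block triangular. Its $i$-th diagonal block is multiplication by $\mu^i$ modulo $\Pi$, with determinant $|\mu(\omega_0)|^{2i}$. Since $\mu(\omega_0)=A\bar\omega_0$,

$$
\hat G=\pm(AR)^{n(n-1)}+o(1).\tag{14}
$$

Suppose next that $\mathcal M$ is bounded. We discard the components with $k\neq n$. We also discard the set where some $|\mathrm{Im}\,\omega_j|<\varepsilon_0$. On that set a diagonal block of $P$ has an eigenvalue close to $0$ or $1$, so its share of (13) vanishes as $\varepsilon_0\to0$.

On the rest, (7) gives $\mu\to1/\omega$, that is, $\Pi\mu=\omega-2\eta+R^2/\omega+o(1)$. Column operations reduce the determinant to that of the powers $\omega^{-(n-1)},\dots,\omega^n$. This yields

$$
\hat G=\pm R^{n(n-1)}(\det Q)^{-(n-1)}+o(1).
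$$

For $k=n$ we have $\det Q=(\beta^2+\xi^2)^n+o(1)=R^{2n}+o(1)$. Since $AR^2\to1$, we obtain (14) again.

Thus $\mathcal T[G]=\pm(AR)^{n(n-1)}\Psi_n+o(s^{-n^2})$. Multiply by $|\Delta(\zeta)|^2=O(s^{n(n-1)})$ and use (11). The sign is fixed by positivity: $\Psi_n(\zeta;\zeta)\ge0$, and $\det[\Psi_1]$ is a Gram determinant. ∎

Only the case $n=1$ now has to be evaluated.

**Lemma 4.** *For faithful compressions and $\zeta,\zeta'=O(s)$, with a real function $\vartheta$,*

$$
\Psi_1(\zeta;\zeta')=e^{i\vartheta(\zeta)-i\vartheta(\zeta')}\frac N{\sqrt A}\,L(\zeta,\zeta')+o(s^{-1}).
$$

*Proof.* On the shifted contour put $\alpha=\eta+h+\tau$ and $\alpha'=\eta+h-\tau$. Let

$$
\sigma=\det Q-R^2=\sigma_1-2i\xi\tau,\qquad \sigma_1=(\eta+h)^2+\xi^2-R^2-\tau^2+|q|^2 .
$$

Then $a(\gamma)\det(Q-\gamma)=1+a(\gamma)\sigma-2b(\gamma)h$. Collecting the Gaussian factors gives, up to a phase of the stated form,

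$$
\Psi_1=\frac{N^2}\pi e^{\frac N4(x^2+x'^2)}\int dh\,d\tau\,d\sigma_1\;e^{-2N\tau^2+Nh(\zeta+\bar\zeta')+N\tau(\zeta-\bar\zeta')}\,\Xi(\sigma,h).
$$

The domain is $\sigma_1\ge-U(h)-\tau^2$, where $U(h)=\rho^2-\xi^2-2\eta h-h^2$.

By the proof of Lemma 3 we may restrict to $\tau,\sigma_1=O(N^{-1/2})$ and $h=O((1+\mathcal M)^{-1/2})$. Indeed, on the retained components $\tau=\mathrm{Tr}B/2=O(\varepsilon)$, and $\sigma_1=\frac12\|Q\|^2-R^2-2\tau^2$. In this range the term $\tau^2$ in the lower limit is negligible, and Lemma 1(b) applies.

The coefficient of $\tau^2$ in the exponent becomes $-2N\kappa$. The Gaussian form in $\tau,\sigma_1$ has a uniformly negative real part, so the cutoffs in these variables can be removed. Integrating first over $\tau$,

$$
\int d\tau\int_{-U}^\infty d\sigma_1\,e^{-2N\tau^2+N\tau(\zeta-\bar\zeta')-\frac{NA}2\sigma^2}=\frac{\pi\,e^{\frac N8(\zeta-\bar\zeta')^2}}{N\sqrt A}\,\Phi\Big(\sqrt{\tfrac{NA}\kappa}\big[U+\tfrac{i\xi}2(\zeta-\bar\zeta')\big]\Big).
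$$

The exponential prefactors combine into that of (5), again up to a phase.

It remains to replace the range of $h$ by $J$. The function $\Phi$ is bounded on horizontal strips. On $J$ we have $E\le1$, and $E\le e^{-c\mathcal Mh^2}$ for $|h|\le3$. For $|h|>3$ the factor $\Phi$ is $O(e^{-cNh^4})$. So the part of $J$ beyond the cutoff is negligible.

Conversely, the cutoff range lies inside $J$ when $\mathcal M\to\infty$. For bounded $\mathcal M$, the factor $\Phi$ tends to zero almost everywhere outside $J$. This is because $J$ contains the interval $|\eta+h|<R$, on which $1-2b_lh=a_l|\omega-\gamma_l|^2$ for a non-real $\omega$ with $|\omega|=R$. ∎

To finish the proof of the theorem, insert Lemmas 3 and 4 into (9). The integrand is bounded on the natural scale, and $\Gamma_{n+1}$ is faithful in probability. The phases cancel in the determinant. By (3), the constants combine to

$$
(2\pi\sqrt A)^{-n}(AR)^{n(n+1)}(AR)^{-n(n-1)}\Big(\frac N{\sqrt A}\Big)^n=\Big(\frac{N-\mathcal M}{2\pi}\Big)^n .
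$$

By Lemma 2(c), the variables $y_j/s$ are asymptotically independent with density $sW(s\,\cdot)$. The functions $\sqrt{1+\mathcal M}\,L(sw,sw')$ are locally bounded. Apart from the explicit Gaussian factor they are entire in $w,\bar w'$, and so they are equicontinuous. The average over the $y_j$ may therefore be replaced by integration against $\prod W(y_j)$. This gives $\int\varphi\det[K]$ and proves the theorem. ∎

We turn to the consequences, beginning with the regime of the conjecture. Suppose that the fraction of indices with $|\gamma_l|>1$ tends to $\theta<1$. Redefine

$$
g_l=\tfrac12\big(\gamma_l+(1-\theta)/\gamma_l\big).
$$

**Corollary 1.** *Assume that $\Gamma\ge0$ or that $\Gamma$ has bounded norm, and that $\prod(1+u/g_l)\to F(u)$ locally uniformly. For $x_0^2<4(1-\theta)$, the limiting correlation functions are the determinants of (1), with $k=\sqrt{1-\theta-x_0^2/4}$.*

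If $F$ is a pure exponential, $W_F$ is understood as a point mass.

*Proof.* Convergence of the product bounds $\sum g_l^{-1}$ and $\sum g_l^{-2}$. Hence $\sum\min(\gamma_l^2,\gamma_l^{-2})$ is bounded, and under either assumption so is $\sum_{|\gamma_l|\le1}\gamma_l$.

Take $\eta=0$ in (2). Then $\rho^2\to1-\theta$, $A\to1/(1-\theta)$ and $\gamma_*=O(1/N)$. The differences

$$
a_l\gamma_l-\frac1{2g_l}=\frac{(1-\theta-\rho^2)\,\gamma_l}{(\rho^2+\gamma_l^2)(1-\theta+\gamma_l^2)}
$$

tend to zero in $\ell^2$, and so does their sum. It follows that $\mathcal M$ is bounded, that $2Ny_0\to F'(0)$, and that $E(-u)\to F(u)e^{-uF'(0)}$.

In (5) the Gaussian prefactor tends to $1$, and $\Phi$ tends to the indicator of $|h|<k$. Substituting $h=-u$ and undoing the shift by $y_0$ gives (1). ∎

For $\theta=0$ this is the conjecture of [2], whose finite-rank case is the result of [3]. For $\theta>0$ the conjecture is false as stated. Take $\Gamma$ equal to $N$ times a projection of rank $N/2$. The hypothesis of [2] holds, and predicts the density $\sqrt{4-x_0^2}/2\pi$ of narrow resonances. For $x_0^2<2$ the true density is $\sqrt{2-x_0^2}/2\pi$. The reason is the trapping effect [13]: very strongly coupled states leave the real axis.

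Next consider many channels. Put

$$
\varrho=\frac{N(N-\mathcal M)}{4\pi\mathcal M},\qquad w=\sqrt{\pi\varrho}\;\zeta .
$$

**Corollary 2.** *Let $\mathcal M\to\infty$, at any rate, along $\delta$-regular triples.*

*(a) If $\sqrt{\mathcal M}\,(\rho^2-x_0^2/4)\to\infty$, the correlation functions in $w$ converge to the determinants of the Ginibre kernel $\pi^{-1}e^{w\bar w'-|w|^2/2-|w'|^2/2}$.*

*(b) If $x_0=\pm2\rho$, rotate $w$ so that the direction $\nu=(\eta-\gamma_*)N/\mathcal M+ix_0/2$ becomes the positive axis. The limiting kernel is then the Ginibre kernel multiplied by $\frac12\mathrm{erfc}\big((w+\bar w')/\sqrt2\big)$.*

*Proof.* The $b_l$ are bounded, so $W$ is asymptotically Gaussian with variance $\mathcal M/N^2$. The integral (5) is dominated by $h=O(\mathcal M^{-1/2})$, where $E(h)=e^{-2\mathcal Mh^2}+o(1)$. In case (a), $\Phi\to1$ in this range. Up to phases, the Gaussian integral then turns (4) into $\varrho\exp[\pi\varrho(\zeta\bar\zeta'-|\zeta|^2/2-|\zeta'|^2/2)]$.

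In case (b) write $m_*=\mathcal M/N$ and $\eta_*=\eta-\gamma_*$, so that $\kappa=A\eta_*^2+m_*$. The term $h^2$ inside $\Phi$ can be dropped. If $m_*\ge c$, it is $o(N^{-1/2})$. If $m_*\to0$, then $|\eta_*|\ge c$, and $\Phi$ tends to the same step function with or without it.

For a standard normal $Z$ we have $\langle\Phi(p+qZ)\rangle=\Phi(p/\sqrt{1+q^2})$. The $h$-integral therefore produces the extra factor

$$
\Phi\Big(-\frac12\sqrt{\frac{NAm_*}{\kappa m_*+A\eta_*^2}}\;(\bar\nu\zeta+\nu\bar\zeta')\Big).
$$

By (3), $Am_*^2|\nu|^2=(1-m_*)(\kappa m_*+A\eta_*^2)$. After the rotation the factor is thus $\Phi(-w-\bar w')$. ∎

As an example, take $M=mN$ equivalent channels, so that $\Gamma$ is $\gamma$ times a projection of rank $M$. Then $y_0=m\gamma/|\omega_0-\gamma|^2$ and $\gamma-y_0=(1-m)\gamma/|\omega_0|^2$. A short calculation gives

$$
\frac N{\mathcal M}=\frac m{y_0^2}+\frac{1-m}{(\gamma-y_0)^2},\qquad \varrho=\frac N{4\pi}\Big(\frac m{y_0^2}+\frac{1-m}{(\gamma-y_0)^2}-1\Big).
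$$

This is the density of Haake et al. [7], here obtained on the scale of individual poles.

The same example shows how far the finite-channel formula can be extrapolated. Let $\gamma=1$, $x_0=0$ and $1\ll M\ll N$. For $F=(1+u)^M$, formula (1) gives the density

$$
\frac M{4\pi y^2}\,\mathrm{Prob}\,(T_1+\dots+T_{M+1}\le4Ny),
$$

where $y$ is now the distance from the real energy axis. Near the edge of the resonance gap this behaves as

$$
\frac{4N}{\pi m}\,\Phi\Big(\frac{4N(y-m/4)}{\sqrt M}\Big).
$$

The true edge corresponds to $\rho=0$ and to the negative root of $(1-m)/\eta^2+m/(1-\eta)^2=1$. This root is $\eta=-1+3m/8+O(m^2)$, so the point is regular, and

$$
y_0=\frac m4+\frac{3m^2}{32}+O(m^3).
$$

Corollary 2(b) gives the same profile, but centred at $y_0$. The two arguments of $\Phi$ differ by $(3/8+o(1))M^{3/2}/N$. Hence (1) describes the density at the edge of the gap correctly if and only if $M=o(N^{2/3})$.

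In conclusion, the kernel (4) describes the local statistics of poles from a single open channel up to $M\sim N$, inside the cloud and on its boundary. The passage from (1) to Ginibre statistics is controlled by the single number $\mathcal M$. The theorem is proved for Gaussian $H$, after integration against test functions, and without a rate. It does not cover the ends of a thin cloud, where kernels of Bender's type [14] are expected. Nor does it cover points where $\omega_0$ approaches $I$, which include isolated broad resonances and the tips at which two clouds face each other.
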